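# Random paintboxes and the boundary of the subword order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gibbs measures on the paths of the subword order over an arbitrary finite alphabet. For two letters this is the graph of zigzag diagrams, whose boundary was determined by Gnedin and Olshanski and by Tarrago. We prove that, for every alphabet, the Gibbs measures are exactly those produced by random coloured paintboxes satisfying one balance condition: the conditional mean number of colours between two uniform points equals two. From three letters on, potential theory enters the picture. An extreme Gibbs measure without macroscopic runs can confine a letter to a compact set if and only if this set has positive logarithmic capacity. In particular, continuum many extreme measures share the same frequencies.

## Introduction

Fix an alphabet $A$ with $k\ge2$ letters, and join two words by an edge when the second is obtained from the first by inserting one letter. The resulting graded graph $\mathcal W$ is the Hasse diagram of the subword order. A random infinite path on $\mathcal W$ follows a Gibbs measure if, given its position at any time, its past is uniformly distributed. The boundary problem asks for a description of these measures.

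For $k=2$, Viennot [13] identified the paths with permutations, the endpoint being the descent word. Gnedin and Olshanski [5], relying on work of Jacka and Warren [8], showed that the extreme Gibbs measures are indexed by oriented paintboxes, which record the places and the sizes of the macroscopic runs. Tarrago [11] then proved that these paintboxes also form the whole Martin boundary, and Safonkin [10] treated the semifinite harmonic functions. As on the Young graph, exactly one Gibbs measure has no macroscopic part, namely the Plancherel measure.

These works use descents and quasisymmetric functions, which are tied to two letters. For larger alphabets, Choi and Evans [1] and Gerstenberg [3] studied a different graph, in which an edge is counted once for each deletion that produces it. The letters of a word are then born in an exchangeable order. Exchangeable sampling also underlies Zhang's recent description of the boundary of the graph of rooted trees [14]. On $\mathcal W$ the birth order is not exchangeable, and we know of no earlier description of the Gibbs measures for $k\ge3$.

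This paper contains three results, the first two valid for every $k\geq 2$ and the third for $k\ge3$:

- we prove that the Gibbs measures are exactly those given by *balanced* random paintboxes, and that the extreme ones come from limits of explicit Markov paintboxes;
- we characterize the Gibbs measures without macroscopic runs, which correspond to balanced families of random closed sets;
- we prove that a letter can be confined to a compact set exactly when the set has positive logarithmic capacity.

The last result shows that the extreme measures of $\mathcal W$ are not determined by frequencies, in contrast with the Young graph and the zigzag graph. For graphs of ideals of posets, the analogous question was raised by Vershik [12].

Section 1 collects general facts on $\mathcal W$, and Section 2 states the results. Section 3 shows that balanced paintboxes give Gibbs measures. Sections 4 to 6 are the steps of the converse. Section 7 contains estimates on Markov paintboxes, which are applied to capacity in Section 8.

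## 1. Probability on the subword graph

### 1.1. Gibbs measures

We write $u\nearrow v$ for an edge of $\mathcal W$ and $\dim(u,w)$ for the number of paths from $u$ to $w$, with $\dim w=\dim(\emptyset,w)$. A *run* is a maximal factor made of equal letters. A function $\varphi\ge0$ on words is *harmonic* if
$$\varphi(\emptyset)=1,\qquad \varphi(u)=\sum_{u\nearrow v}\varphi(v).$$
The corresponding Gibbs measure is the law of the random path $(\gamma_n)_{n\ge0}$ which follows each finite path from $\emptyset$ to $w$ with probability $\varphi(w)$. Every Gibbs measure is a mixture of extreme ones (see [11, Section 1]).

Functions on words are extended linearly to the free algebra on $A$. With $s=\sum_{a\in A}a$, a word $u$ of length $n$ satisfies
$$\mathcal Iu:=\sum_{u\nearrow v}v=\sum_{i=0}^n u_{\le i}\,s\,u_{>i}-\sum_{i=1}^n u_{<i}\,u_i^2\,u_{>i}.\tag{1}$$
Indeed, the lengthening of a run of length $m$ is counted $m+1$ times in the first sum and $m$ times in the second.

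### 1.2. Proper timings

Each edge is obtained in exactly one way by inserting a letter which has no equal right neighbour. This convention gives each letter of $\gamma_n$ a birth step.

For a word $w$ of length $n$, call $t\in[0,1]^n$ a *proper timing* if, for every $i$, the nearest $j>i$ with $t_j<t_i$ satisfies $w_j\ne w_i$ whenever it exists. The proper timings have volume $\dim w/n!$. Similar volumes were used for descents in [2] and [11], and insertion orders of colourings were counted in [7].

**Lemma 1.1.** *If $w$ has length $n$ and runs of lengths $m_1,\dots,m_q$, then*
$$4^{-n}\frac{n!}{\prod m_j!}\le \dim w\le\frac{n!}{\prod m_j!}.$$

*Proof.* A proper timing increases along each run, which gives the upper bound.

We next show that prefixing $w$ with a letter $b\neq w_1$ divides the volume by at most two. Take a uniform proper timing of $w$. Let $z_1>\dots>z_h=1$ be its left-to-right minima, with times $s_1<\dots<s_h$, and put $s_{h+1}=1$. The forbidden times for $b$ are the intervals $(s_j,s_{j+1})$ with $w_{z_j}=b$. For such $j$ we have $j<h$ and $w_{z_{j+1}}\ne b$.

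Properness depends only on the binary tree obtained by splitting the timing recursively at its minimum. Given this tree and the other times, $s_{j+1}$ is uniform on an interval $(s_j,s')$ with $s'\le s_{j+2}$. So each forbidden interval is on average no longer than the allowed interval after it.

A word with $q$ runs of length one thus has volume at least $2^{-q}$. For general $w$, give the first letters of the runs a proper timing in $[0,\frac12]$, and give the other letters of each run increasing times in $[\frac12,1]$. These timings are proper, and their volume is at least $4^{-q}\prod 2^{1-m_j}/(m_j-1)!$. ∎

### 1.3. Positions of the letters

A *Gibbs measure of length $n$* is a mixture of the uniform laws on the paths to words of length $n$. Let $\xi_{j,n}$ be the rank in $\gamma_n$ of the letter born at step $j$, divided by $n$.

**Lemma 1.2.** *Under a Gibbs measure $\mathbb P$, the limit $\xi_j=\lim_n\xi_{j,n}$ exists almost surely. If Gibbs measures of length $n\to\infty$ converge to $\mathbb P$ on cylinders, then their $\xi_{j,n}$ converges in law to $\xi_j$, jointly with the first $j$ steps.*

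*Proof.* Fix the final word and the $j$ oldest letters. Properness then splits into a condition on the left of the $j$-th letter and a condition on its right. So the sides on which later letters fall form an exchangeable sequence. This gives the limit. It also gives $\mathbb E|\xi_{j,m}-\xi_{j,n}|\le C_jm^{-1/2}$ for $m\le n$, uniformly in the measure, and the second assertion follows. ∎

We call $\xi_j$ the *position* of the letter.

## 2. Summary of the results

### 2.1. Coloured paintboxes

**Definition 2.1.** A *paintbox* is a family $U=(R_a,O_a)_{a\in A}$ with the following properties:

- $R_a\subset[0,1]$ is closed and contains $0$ and $1$; the components of its complement are the *$a$-gaps*;
- $O_a$ is a union of $a$-gaps, which are called *painted*, the others being *blank*;
- $O_a\cap(R_b\cup O_b)=\emptyset$ for $a\ne b$.

For each letter, the painted and blank gaps form an oriented paintbox in the sense of [5]. We use the topology of [5], that is, Hausdorff convergence of the complements of these two open sets. The space of paintboxes is compact, and convergence amounts to the convergence of the large gaps with their types.

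Put $V(x,y)=\mathbf 1_{x<y}$ and
$$T_a(x,y)=\begin{cases}1&\text{if $x,y$ lie in the same painted $a$-gap,}\\0&\text{if $x,y$ lie in the same blank $a$-gap,}\\V(x,y)&\text{otherwise.}\end{cases}$$
The map $U\mapsto T_a\in L^1$ is continuous. For $u=u_1\cdots u_n$, define
$$\varphi_U(u)=\int_{[0,1]^{n+1}}\prod_{i=1}^nT_{u_i}(x_{i-1},x_i)\,dx_0\cdots dx_n .$$
When nothing is painted, this is the probability that $n+1$ independent uniform points are increasing and that $R_{u_i}$ separates $x_{i-1}$ from $x_i$ for each $i$.

Up to null sets, we can write
$$T_a(x,y)=\mathbf 1_{x<g_a(y)}=\mathbf 1_{h_a(x)<y}.$$
Here $g_a(x)$ and $h_a(x)$ are the left and right ends of the $a$-gap of $x$ if it is blank. They are exchanged if it is painted, and both equal $x$ on $R_a$.

The *past* of $x$ is
$$\overleftarrow U(x)=\big(g_a(x),\,T_a\mathbf 1_{[0,g_a(x)]^2}\big)_{a\in A}\in\big(\mathbb R_+\times L^1(\mathbb R_+^2)\big)^A.$$
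The *future* $\overrightarrow U(x)$ is the past of the reflected point in the reflected paintbox.

**Definition 2.2.** A random paintbox is *balanced* if $\mathbb E\,\mathcal B_f(U)=0$ for every bounded continuous $f$, where
$$\mathcal B_f(U)=\iint\Big(\sum_{a\in A}T_a-2V\Big)(x,y)\;f\big(\overleftarrow U(x),\overrightarrow U(y)\big)\,dx\,dy .$$

The identity then holds for all bounded Borel $f$. Without paint, it has a simple meaning. Draw two uniform points and erase the parts of the sets $R_a$ lying between them. Given the sets that remain, the expected number of letters $a$ for which something was erased is two.

### 2.2. The representation theorem

**Theorem 2.3.** *A function $\varphi$ on $\mathcal W$ is harmonic if and only if there is a balanced random paintbox $U$ such that*
$$\varphi(u)=\mathbb E\,\varphi_U(u)\quad\text{for all words }u.$$
*If $\varphi$ is extreme, $U$ can be chosen as a limit in law of the Markov paintboxes $U_{\tau,t}$ of Section 6.1.*

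Suppose that $k=2$ and take $f=1$. Then $2\mathcal B_1$ is the sum of the squared lengths of the painted gaps, minus the same sum for the blank gaps. Each painted gap lies in a blank gap of the other letter. Balance therefore forces the blank gaps of each letter to be the painted gaps of the other, and we recover the integral representation of [5].

For $k\ge3$, the Plancherel measure is given by $\varphi(u)=\prod_{j=1}^{|u|}(1+(k-1)j)^{-1}$. For $k=3$, it is represented by taking every $R_a$ equal to the zero set of one Brownian bridge (see Section 7.1). Random closed sets of this kind are familiar from the theory of composition structures [4, 6].

Theorem 2.3 describes the whole simplex of Gibbs measures. We do not claim that the law of $U$ is unique, and we do not determine which balanced laws give extreme points or points of the Martin boundary.

### 2.3. Diffuse measures

**Theorem 2.4.** *For a Gibbs measure with harmonic function $\varphi$, the following are equivalent:*

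1. *the longest run of $\gamma_n$ is $o(n)$ in probability;*
2. *$\varphi$ is represented by a balanced paintbox without paint;*
3. *$\varphi(u)\le1/(|u|+1)!$ for every $u$.*

*The convergence in 1 then holds almost surely.*

We call such a measure *diffuse*. For $k=2$, the only diffuse measure is the Plancherel measure.

### 2.4. Capacity

A compact set $K$ has *positive logarithmic capacity* if it carries a probability measure $\mu$ with $\iint\log\frac1{|x-y|}\,d\mu\,d\mu<\infty$. We say that a letter $c$ is *confined to $K$* if, almost surely, it occurs and the positions of all its occurrences lie in $K$.

**Theorem 2.5.** *Let $k\ge3$ and $c\in A$, and let $K\subset(0,1)$ be compact. There is an extreme diffuse Gibbs measure under which $c$ is confined to $K$ if and only if $K$ has positive logarithmic capacity.*

The *frequency* of a word $v$ in an interval $I$ is the limit of $1/n$ times the number of factors of $\gamma_n$ which are equal to $v$ and start in $nI$.

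**Corollary 2.6.** *For $k\ge3$, there are continuum many extreme Gibbs measures under which all the frequencies are almost surely those of the Plancherel measure on two fixed letters.*

### 2.5. Sketch of the proof of the representation

We let each new letter be born from its left or its right neighbour, and we pair each letter with its first child. This pairing is symmetric. It expresses $\varphi$ as a mixture of *templates*, in which every site outside the long runs offers two letters.

On a template, the insertion operator $\mathcal I$ becomes a system of matrix Riccati equations. The presence of two letters at each site makes the solution positive. The solution is then the partition function of a Markov paintbox, and the equations say that this paintbox is almost balanced.

## 3. Balanced paintboxes give Gibbs measures

We regard $V$ and $T_a$ as integral operators, and write $T_u=T_{u_1}\cdots T_{u_n}$.

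**Lemma 3.1.** *Almost everywhere, $(VT_a+T_aV-T_a^2)(x,y)=(y-x)\,T_a(x,y)$.*

*Proof.* The left side equals
$$(g_a(y)-x)_++(y-h_a(x))_+-(g_a(y)-h_a(x))_+ .$$
The three differences are nonnegative when $T_a(x,y)=1$, and nonpositive when $T_a(x,y)=0$. ∎

**Lemma 3.2.** *For each word $u$, the quantity $f_u(x)=\int T_u(y,x)\,dy$ is a Borel function of the past of $x$.*

*Proof.* We have $f_{ua}(x)=\int_0^{g_a(x)}f_u$. By induction, it suffices to show that for $y<g_a(x)$ the past of $y$ is determined by $y$ and the past of $x$.

Let $b\in A$. If $y\le g_b(x)$, the $b$-component of the past of $y$ is read from that of $x$. If $g_b(x)<y<g_a(x)$, the last condition of Definition 2.1 shows that $x$ and $y$ lie in the same blank $b$-gap. Their $b$-components are then equal. ∎

**Proposition 3.3.** *If $U$ is balanced, then $\mathbb E\varphi_U$ is harmonic.*

*Proof.* Expand $\mathbb E\varphi_U(\mathcal Iu)$ by (1). By Lemma 3.2, its mirror image and the balance condition, each inserted factor $\sum_aT_a$ can be replaced by $2V$. Group one $V$ with each neighbouring factor. Lemma 3.1 gives
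$$\mathbb E\varphi_U(\mathcal Iu)=\mathbb E\int\Big(x_0+\sum_{i=1}^n(x_i-x_{i-1})+1-x_n\Big)\prod_{i=1}^nT_{u_i}(x_{i-1},x_i)\,dx=\mathbb E\varphi_U(u).\qquad∎$$

## 4. Decomposition into templates

### 4.1. Templates

**Definition 4.1.** A *template* $\tau$ of size $r$ consists of masses $\alpha_0,\dots,\alpha_r\in[0,1]$, letters $a_0,\dots,a_r$, and vectors $p_1,\dots,p_r\in[0,1]^A$ with $\sum_bp_i(b)\ge2$. Identifying $p_i$ with $\sum_bp_i(b)\,b$, we let $F_\tau(u)$ be the coefficient of $u$ in
$$(1-\alpha_0a_0)^{-1}\,p_1\,(1-\alpha_1a_1)^{-1}\cdots p_r\,(1-\alpha_ra_r)^{-1}.$$
It is a *pair template* if every $p_i$ is the sum of two distinct letters.

### 4.2. Pairing a letter with its first child

**Proposition 4.2.** *Every harmonic function can be written as $\varphi=\int F_\tau\,\nu(d\tau)$, with $\nu$ a measure on pair templates.*

*Proof.* A *labelled step* chooses a parent, which is a letter or one of the two ends of the word, and inserts a child next to it. If the parent is a letter, the child may be on either side and must be a different letter. Every edge of $\mathcal W$ comes from exactly two labelled steps, since the child is either the first or the last letter of its run.

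So there is a measure $\mathbb P_u$, of total mass $\varphi(u)$, on the infinite labelled histories starting from $u$. It gives mass $2^{-n}\varphi(w)$ to each history of $n$ steps ending at $w$.

A letter of $u$ is *sterile* if it never has a child. Otherwise its *type* is $a+b$, where $a$ is the letter and $b$ its first child. Fix pairs $p_1,\dots,p_r$, and choose a letter $b_i$ in each $p_i$. For words $x_0,\dots,x_r$, let $\psi(x_0,\dots,x_r)$ be the mass, under $\mathbb P_{x_0b_1x_1\cdots b_rx_r}$, of the event that all letters of the $x_j$ are sterile and that each $b_i$ has type $p_i$.

This mass does not depend on the choice of the $b_i$. Indeed, we can replace a first birth $a\to ab$ by $b\to ab$, and $a\to ba$ by $b\to ba$, without changing any later word. Sorting the histories by sterile letters and types, we obtain the identity of formal series
$$\sum_u\varphi(u)\,u=\sum_{r,\,(p_i),\,(x_j)}\psi(x_0,\dots,x_r)\;x_0p_1x_1\cdots p_rx_r.\tag{2}$$

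It remains to compute $\psi$ for fixed pairs. Work under $\mathbb P_u$ with $u=b_1\cdots b_r$. After $n$ steps the word is $v_0v_1\cdots v_{r+1}$. Here $v_i$ consists of $b_i$ and its descendants, and $v_0,v_{r+1}$ descend from the ends. Let $\Omega_n$ be the event that every $b_i$ has already acquired the type $p_i$, and let $\Omega=\bigcup\Omega_n$. Erasing sterile letters from a history gives
$$\psi(x_0,\dots,x_r)=\lim_n\mathbb E_u\Big[\mathbf 1_{\Omega_n}\frac{\varphi(v_0x_0v_1\cdots x_rv_{r+1})}{\varphi(v_0v_1\cdots v_{r+1})}\Big].\tag{3}$$

Say that a step has *kind* $(j,a)$ if the new word is the one obtained by inserting $a$ between $v_j$ and $v_{j+1}$. The conditional probability that step $n+1$ has this kind is
$$\beta_n(j,a)=\frac{\varphi(\cdots v_j\,a\,v_{j+1}\cdots)}{\varphi(\cdots v_jv_{j+1}\cdots)}.$$
Every labelled step of the shorter word is also one of the longer word. So $\beta_n(j,a)$ is a bounded supermartingale, and we denote its limit by $\beta(j,a)$. By successive conditioning, the mass of the event that $\Omega_n$ holds and that the next $q$ steps have kinds $(j_1,c_1),\dots,(j_q,c_q)$ tends to
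$$\mathbb E_u\Big[\mathbf 1_\Omega\prod_{l=1}^q\beta(j_l,c_l)\Big].\tag{4}$$

On $\Omega_n$, each of $v_1,\dots,v_r$ contains two different letters. A step of kind $(j,a)$ then replaces $v_j$ by $v_ja$ or $v_{j+1}$ by $av_{j+1}$, with equal probabilities.

Let $a\ne b$. The expectation in (3) with $x_j=ab$, and the other $x_i$ empty, tends to zero. Indeed, it is at most twice the mass of the histories in which a letter $a$, placed there initially, has its first child at step $n+1$. This has two consequences. First, (4) gives $\beta(j,a)\beta(j,b)=0$ on $\Omega$. Second, since $\varphi$ decreases along edges, $\psi$ vanishes when some $x_j$ contains two different letters.

Finally, let $x_j=c_j^{q_j}$ for all $j$. On $\Omega_n$, the ratio in (3) is the conditional probability that the next steps consist, in a prescribed order, of $q_j$ steps of kind $(j,c_j)$ for each $j$. Hence
$$\psi(x_0,\dots,x_r)=\mathbb E_u\Big[\mathbf 1_\Omega\prod_j\beta(j,c_j)^{q_j}\Big].$$
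On $\Omega$, let $\alpha_j=\max_a\beta(j,a)$ and let $a_j$ attain the maximum. This defines a template. Take for $\nu$ the image of $\mathbb P_u|_\Omega$, summed over all sequences of pairs, and use (2). ∎

### 4.3. The case of short runs

**Lemma 4.3.** *Under condition 1 of Theorem 2.4, all the masses $\alpha_j$ vanish $\nu$-almost everywhere.*

*Proof.* Suppose that $\beta(j,a)>0$ with positive $\mathbb P_u$-mass, and call the steps of kind $(j,a)$ *special*. By the law of large numbers for martingales, there is $\varepsilon>0$ with the following property. For large $n$, the histories which reach length $n$ with at least $\varepsilon n$ special steps have mass at least $\varepsilon$.

We count those ending at a word $w$ with run lengths $m_i\le\eta n$. Record the following data:

- the place in $w$ of the cut between $v_j$ and $v_{j+1}$;
- for each step, whether it is special, and on which side of the child the parent lies;
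- for each non-special step, the run of $w$ which contains the child.

These data determine the history backwards. A special step created the first or last letter of the run of $a$'s which then touched the cut. Any other step created the first or last remaining letter of the recorded run.

Suppose that there are $n-q$ non-special steps, so that $q\ge\varepsilon n$. The number of possible sequences of runs is a sum of at most $2^n$ multinomial coefficients, each at most $(n-q)!\,(\eta n)^q/\prod m_i!$. By Lemma 1.1, the number of histories is therefore at most
$$C^n\dim w\sum_{q\ge\varepsilon n}\frac{(\eta n)^q}{q!},$$
with $C$ an absolute constant. For small $\eta$ this is $o(\dim w)$, uniformly in $w$. Since $\sum_{|w|=n}\varphi(w)\dim w=1$, these histories have total mass $o(1)$. By condition 1, so do the histories ending at words with a longer run. This is a contradiction. ∎

## 5. A matrix flow

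### 5.1. Positivity

Consider a finite ordered set of indices $z$, each with a mass $\alpha_z\ge0$ and a letter $a_z$. Given upper triangular matrices $L$ and $(M_b)_{b\in A}$, put
$$N_b=L-M_b,\qquad S=\sum_bM_b,\qquad X=S-2L,\qquad M_u=M_{u_1}\cdots M_{u_n}.$$
The family is *admissible* if $L(z,z)=\alpha_z$, if $M_b(z,z)=\alpha_z\mathbf 1_{b=a_z}$, and if the off-diagonal entries of $M_b$, $N_b$ and $X$ are nonnegative. We let it evolve in a time $t$ by
$$L'=L(L+X),\qquad N_b'=N_b(N_b+X).\tag{5}$$
Write $\sigma(z,y)=\sum_{z<x\le y}\alpha_x$.

**Lemma 5.1.** *Start (5) from an admissible family.*

1. *The solution is entire, and admissible for $t\ge0$. For $z<y$, the function $e^{t\sigma(z,y)}X(z,y)$ has nonnegative Taylor coefficients.*
2. *For $z<y$ and $t\geq 0$, we have $N_{a_z}(z,y)\le e^{-\alpha_zt}L(z,y)$.*
3. *If $E'=E(L+X)$ and $G'=LG$, then $(EM_uG)'=EM_{\mathcal Iu}G$.*

*Proof.* The diagonals are constant, with $X(z,z)=-\alpha_z$ and $(L+X)(z,z)=0$. Given the entries on shorter intervals, the entries at $(z,y)$ solve a linear system with constant coefficients. So they are entire. From (5),
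$$M_b'=N_bM_b+M_b(L+X),\qquad X'=X(L+X)+\sum_bN_bM_b.\tag{6}$$

Consider (5) and (6) as equations for the off-diagonal entries of $M_b$, $N_b$ and $X$. Only two terms can be negative. The first is $-\alpha_z(L+X)(z,y)$, in $X'(z,y)$. It is absorbed by another term of the same equation:
$$\sum_bN_b(z,z)M_b(z,y)=\alpha_z\,(L+X+N_{a_z})(z,y).$$
The second is $-\alpha_y\mathbf 1_{b=a_y}N_b(z,y)$, in $N_b'(z,y)$. It disappears when every entry is multiplied by $e^{t\sigma(z,y)}$, an operation which respects matrix products. The new entries solve a polynomial system with nonnegative coefficients and nonnegative initial values. This proves 1.

For 2, put $a=a_z$ and $D(y)=e^{-\alpha_zt}L(z,y)-N_a(z,y)$. Then $D(y)\geq 0$ at $t=0$, and
$$D'(y)=\alpha_ze^{-\alpha_zt}X(z,y)+\sum_{z<x\le y}\big[D(x)(L+X)(x,y)+N_a(z,x)M_a(x,y)\big].$$
So $D\ge0$, by induction on $y$.

For 3, write $M_b'=LM_b+M_b(L+X)-M_b^2$, note that $(L+X)+L=S$, and compare with (1). ∎

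### 5.2. Adapted templates

A template is *adapted* if $p_{i+1}(a_i)=1$ whenever $i<r$ and $\alpha_i>0$.

**Proposition 5.2.** *Every harmonic function can be written as $\varphi=\int F_\tau\,\nu(d\tau)$, with $\nu$ a measure on adapted templates.*

*Proof.* Start from the measure $\nu_0$ of Proposition 4.2. To a template $\tau$ attach the admissible family on $\{0,\dots,r\}$ whose nonzero off-diagonal entries are $L(i-1,i)=1$ and $M_b(i-1,i)=p_i(b)$. Then $F_\tau(u)=M_u(0,r)$.

Run the flow with $E(0)=G(0)=1$. The matrices $E$ and $G$ stay nonnegative. By Lemma 5.1 and Taylor's formula,
$$\int(EM_uG)(0,r)\,\nu_0(d\tau)=\sum_m\frac{t^m}{m!}\varphi(\mathcal I^mu)=e^t\varphi(u).$$
Expanding the matrix product, we find
$$(EM_uG)(0,r)=\sum_{z_0<\dots<z_q}E(0,z_0)\prod_{j=1}^qL(z_{j-1},z_j)\;G(z_q,r)\;F_{\tau'}(u).$$
Here $\tau'$ has masses $\alpha_{z_j}$, letters $a_{z_j}$ and vectors $p'_j(b)=M_b(z_{j-1},z_j)/L(z_{j-1},z_j)$, and terms with a zero factor are omitted. Admissibility shows that $\tau'$ is a template.

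Thus $\varphi=\int F_\tau\,\nu_t(d\tau)$, where, by Lemma 5.1, $\nu_t$ is carried by templates with $p_{i+1}(a_i)\ge1-e^{-\alpha_it}$. The templates of size $q$ form a compact space, whose $\nu_t$-mass is at most $\sum_{|u|=q}\varphi(u)$. Moreover $F_\tau(u)$ is continuous in $\tau$ and vanishes for $q>|u|$. Any weak limit point of $\nu_t$, as $t\to\infty$, has the required properties. ∎

## 6. Proof of the representation theorem

### 6.1. Markov paintboxes

Fix an adapted template $\tau$. Its *states* are
$$s_0<z_0<s_1<z_1<\dots<s_r<z_r<s_{r+1},$$
where $z_i$ is omitted if $\alpha_i=0$. The *light* state $s_i$ has mass $0$ and colour vector $p_i$, with $p_0=p_{r+1}\equiv1$. The *heavy* state $z_i$ has mass $\alpha_i$ and colour vector $\mathbf 1_{a_i}$. Let $P_b$ be the diagonal matrix of the $b$-coordinates of these vectors, and let $Q_b=1-P_b$.

For an upper triangular matrix $\Pi(t)$ with derivative $J=\Pi'$, put
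$$W=(1-\Pi)^{-1},\qquad W_b=Q_b(1-\Pi Q_b)^{-1},\qquad\Theta=\sum_b(W-W_b)-2W.$$
We define $\Pi$ by the equation
$$\Pi''=J\,\Theta\,J.\tag{7}$$
The nonzero initial values are $\Pi(z_i,s_{i+1})=1$, $J(z_i,z_i)=\alpha_i$, and $J(s_i,y)=1$ for the state $y$ following $s_i$.

**Lemma 6.1.** *The solution of (7) is entire, and $W(z,z)=e^{\alpha_zt}$. For $z<y$, the products of $J(z,y)$ and of $\Pi(z,y)$ with $e^{t(\alpha_z+\sigma(z,y))}$ have nonnegative Taylor coefficients. Moreover,*
$$\big[WJ(W-W_{u_1})J\cdots(W-W_{u_n})JW\big](s_0,s_{r+1})=\sum_{m\ge0}\frac{t^m}{m!}F_\tau(\mathcal I^mu).\tag{8}$$

*Proof.* Put $L=WJ$ and $N_b=W_bJ$, so that $X=\Theta J$ and $J'=JX$. Since $W'=WJW$ and $W_b'=W_bJW_b$, these matrices solve (5).

They are admissible at $t=0$. Indeed, $0\le W_b\le W$. Also $\Theta(x,y)\ge0$ unless $x=y$ is heavy, because light states have total colour at least two. The exception is harmless, since the row of $J$ at a heavy state has no off-diagonal entry.

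The first assertions now follow from Lemma 5.1 and the linear equation $J'=JX$, which gives in particular $J(z,z)=\alpha_ze^{-\alpha_zt}$.

The left side of (8) is an entry of $LM_uW$. Part 3 of Lemma 5.1 applies with $E=L$ and $G=W$, so it suffices to check (8) at $t=0$. At that time each light state can be left only through a factor $J$. The other factors $J$ are loops at heavy states, and each loop at $z_i$ contributes $\alpha_ia_i$. Passing through $s_{i+1}$ contributes $p_{i+1}$; adaptedness ensures that the colour of $z_i$ adds nothing to this vector. The total is $F_\tau(u)$. ∎

Fix $t>0$. A *route* is an increasing sequence of states from $s_0$ to $s_{r+1}$. Its *pieces* are its steps and its heavy states:

- a step $(z,y)$ has weight $\Pi(z,y)$ and length $\lambda=J(z,y)/\Pi(z,y)$;
- a heavy state $z$ has weight $e^{\alpha_zt}$ and length $\alpha_z$.

Choose a route with probability proportional to the product of the weights. The normalizing constant is $\mathcal Z_\tau(t)=W(s_0,s_{r+1})$. Mark each visited state $z$ with each letter $b$ independently, with probability $P_b(z,z)$.

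Lay the pieces end to end on an interval $[0,\Lambda]$, so that the light states become points. Let $O_b$ be the union of the open heavy pieces marked $b$. Let $R_b$ consist of their endpoints and of the light states marked $b$. After rescaling to $[0,1]$, this is the *Markov paintbox* $U_{\tau,t}$.

The matrix $W-W_b$ sums over partial routes which carry the mark $b$. Each factor $J$ in (8) selects a piece and multiplies by its length. Hence the left side of (8) equals
$$\mathcal Z_\tau(t)\,\mathbb E\big[\Lambda^{n+1}\varphi_{U_{\tau,t}}(u)\big].\tag{9}$$

Let $\mathcal B_f(\Lambda,U)$ be the functional of Definition 2.2 for the paintbox on $[0,\Lambda]$, before rescaling.

**Lemma 6.2.** *We have $\big|\mathbb E\,\mathcal B_f(\Lambda,U_{\tau,t})\big|\le\|f\|_\infty\,\mathbb E\sum_{\mathrm{steps}}|(\log\Pi)''|$.*

*Proof.* The past of a point depends only on the marked route up to the first state of its piece. Its future depends only on the marked route from the last state of its piece.

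Fix an initial part ending at $z$ and a final part starting at $y\ge z$. This fixes the value of $f$. Sum over the middle parts of the route and integrate over the two points.

The term $\sum_bT_b$ contributes the $(z,y)$ entry of $J(\Theta+2W)J$, which is $\Pi''+2JWJ$ by (7). For $z<y$, the term $2V$ contributes $2JWJ$ from points in distinct pieces, and $\Pi\lambda^2$ from points in the single step $(z,y)$. The difference is $\Pi''-\Pi\lambda^2=\Pi\,(\log\Pi)''$. For a heavy state $z=y$, both contributions equal $\alpha_z^2e^{-\alpha_zt}$. ∎

### 6.2. Proof of Theorem 2.3

One implication is Proposition 3.3. Conversely, let $\varphi$ be harmonic and take $\nu$ from Proposition 5.2. Let $\mathbb E_t$ denote integration over $\tau$, with the measure $e^{-t}\mathcal Z_\tau(t)\,\nu(d\tau)$, and then over the marked route. By (8) and (9),
$$\varphi(u)=\mathbb E_t\big[\Lambda^{|u|+1}\varphi_{U_{\tau,t}}(u)\big].\tag{10}$$

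Formula (8) for the empty word, and its derivative, give $\int\mathcal Z_\tau'\,d\nu=\int\mathcal Z_\tau''\,d\nu=e^t$. Since $\mathcal Z_\tau(0)=0$, we obtain
$$\mathbb E_t1=1-e^{-t},\qquad\mathbb E_t\Lambda=1,\qquad\mathbb E_t\Big[\Lambda^2+\sum_{\mathrm{steps}}(\log\Pi)''\Big]=1.$$
Therefore
$$\mathbb E_t\Big[(\Lambda-1)^2+\sum_{\mathrm{steps}}(\log\Pi)''\Big]\le0.\tag{11}$$

The route through all the states shows that $\mathcal Z_\tau(t)\ge c_\tau e^{t\sum\alpha_i}$ for $t\ge1$, with $c_\tau>0$. So $\sum\alpha_i\le1$ for $\nu$-almost every $\tau$.

A nonzero power series $g$ with nonnegative coefficients satisfies $(\log g)''\ge-(\log g)'/t$. By Lemma 6.1, each step $(z,y)$ thus satisfies
$$(\log\Pi)''\ge-\frac{\lambda+\alpha_z+\sigma(z,y)}t .$$
Along a route, the negative parts sum to at most $(\Lambda+2)/t$. Together with (11), this gives
$$\mathbb E_t\Big[(\Lambda-1)^2+\sum_{\mathrm{steps}}|(\log\Pi)''|\Big]\le\frac6t.\tag{12}$$

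Let $U$ be a limit in law of $U_{\tau,t}$ under $\mathbb E_t$, along a sequence $t\to\infty$. The functional $\mathcal B_f(\Lambda,U)$ is continuous, because $L^1$ convergence of the kernels implies convergence in measure of the past and of the future. It is bounded by a multiple of $\Lambda^2$, and $\Lambda\to1$ in $L^2$. By Lemma 6.2 and (12), $U$ is balanced.

Fatou's lemma in (10) gives $\varphi\ge\mathbb E\varphi_U$. Both functions are harmonic and equal $1$ at the root, so they coincide.

Suppose finally that $\varphi$ is extreme, and put $\varphi_{\tau,t}=\mathbb E[\varphi_{U_{\tau,t}}\mid\tau]$. The conditional expectation given $\tau$ of the bracket in (12) tends to zero in probability. By the preceding argument, every limit in law of $\varphi_{\tau,t}$ is a random harmonic function with mean $\varphi$. By extremality it equals $\varphi$. We can therefore choose $t_n\to\infty$ and templates $\tau_n$ along which this conditional expectation tends to zero and $\varphi_{\tau_n,t_n}\to\varphi$. Any limit point of $U_{\tau_n,t_n}$ is balanced and represents $\varphi$. ∎

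### 6.3. Proof of Theorem 2.4

Under condition 1, Lemma 4.3 provides templates with zero masses. They are adapted and have no heavy state, so Section 6.2 gives a balanced paintbox without paint. Without paint $T_a\le V$, which gives condition 3.

Under condition 3, Lemma 1.1 bounds the probability that $\gamma_n$ has a run of length at least $\varepsilon n$ by $k^n/\lceil\varepsilon n\rceil!$. This is summable in $n$. ∎

## 7. Estimates on Markov paintboxes without paint

### 7.1. The renewal set

Let $\tau$ be a template of size $n$ with zero masses. Number its states $0,\dots,N$, with $N=n+1$. By induction, $\Pi(i,j)$ is proportional to $t^{j-i}$, and we evaluate all matrices at $t=1$. Each step $(i,j)$ then has length $j-i$.

The route is a random subset $R$ of $\{0,\dots,N\}$. We write $\mathbb P_{x,y}$ for the law of the route from $x$ to $y$ with the same weights. Given that a site is visited, the parts on its two sides are independent routes of this kind. By (7), the construction commutes with reversal of the template.

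The weights $F_\tau(w)\dim w$, once normalized, define a Gibbs measure of length $n$. By (8) and (9), it gives each path to a word $u$ of length $r\le n$ the probability
$$\varphi_\tau(u)=\frac{N^r(n-r)!}{n!}\,\mathbb E\,\varphi_{U_{\tau,1}}(u).\tag{13}$$

Let $H_b=(1-Q_b\Pi)^{-1}P_b$, which sums over routes stopped at their first mark $b$. Then $H_bW=W-W_b$ and $M_b=H_bL$. Put
$$H=\sum_bH_b,\qquad Z_b=LH_b,\qquad Z=LH,\qquad B=W'=LW.$$
The diagonal entries of $H$ are at least $2$. Using $H_b'=N_bH_b$, we get
$$L'=L(H-1)L,\qquad Z_b'=\sum_{c\ne b}Z_cZ_b,\qquad B'=ZB.\tag{14}$$
For these matrices, the derivative multiplies the entry $(x,y)$ by $y-x-1$.

*Example.* If all $p_i\equiv1$, then $\varphi_\tau$ is the Plancherel function up to level $n$. Here $H=k$, and (14) shows that $W(0,\ell)$ is the coefficient of $t^\ell$ in $(1-(k-1)t)^{-1/(k-1)}$. For $k=3$, the set $2R$ is thus the zero set of a simple random walk bridge of length $2N$. Its scaling limit is the zero set of the Brownian bridge.

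**Lemma 7.1.** *Under the Gibbs measure of length $n$ above, the first letter is $c$ and has final rank $z$ with probability*
$$\frac Nn\,\mathbb P\big(h_c(x_0)=z/N<x_1\big),$$
*where $h_c$ refers to $U_{\tau,1}$, and $x_0,x_1$ are independent uniform points.*

*Proof.* Split a proper timing at its oldest letter. The resulting recursions are the last two equations of (14). So $B(x,y)$ is the volume of the proper timings of the sites strictly between $x$ and $y$, summed over their letters with the weights $p_i$. The entry $Z_b(x,y)$ is $p_y(b)$ times the same quantity in the presence of an older letter $b$ at $y$.

The probability is therefore $Z_c(0,z)B(z,N)/(nB(0,N))$. Now use $Z_c=WJH_c$, $B=WJW$ and $B(0,N)=NW(0,N)$. ∎

### 7.2. The gap of a uniform point

Under $\mathbb P_{x,y}$, let $\zeta$ be the right end of the step containing a uniform point of $[x,y]$. Thus $\mathbb P_{x,y}(\zeta=z)=L(x,z)W(z,y)/B(x,y)$. The next bound plays the role of Tarrago's estimates on the location of the entry $1$ in a permutation with given descents [11].

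**Lemma 7.2.** *For $z<y$, we have $\mathbb P_{x,y}(\zeta=z)\le1/(y-z)$.*

*Proof.* We first prove that $L(x,z)L(z,y)\le L(x,y)$ for $x<z<y$, by induction on $y-x$. In the identity
$$(y-x-1)L(x,y)=\sum_{x<i\le j<y}L(x,i)\,(H-1)(i,j)\,L(j,y),$$
keep the terms with $j<z$, those with $i=j=z$, and those with $i>z$. They contribute at least $z-x-1$, $1$ and $y-z-1$ times $L(x,z)L(z,y)$, which proves the claim. It follows that
$$(y-z)L(x,z)W(z,y)=L(x,z)\,(LW)(z,y)\le B(x,y).\qquad∎$$

**Lemma 7.3.** *There are $C,\theta>0$, depending only on $k$, such that for $1\le r<y-x$ and $T\ge1$,*
$$\mathbb P_{x,y}\big(R\cap[y-Tr,\,y-r)=\emptyset\big)\le CT^{-\theta}.$$
*The same bound holds for the interval $(x+r,\,x+Tr]$.*

*Proof.* Take $\theta=1/(4k^2+1)$. Fix $y$, and put $\ell=y-x$ and $I(x)=\mathbb P_{x,y}(y-\zeta\le r)$. We first show by induction on $\ell$ that
$$I(x)\le4k\,(r/\ell)^\theta.\tag{15}$$
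This is clear for $\ell=1$. For $\ell\ge2$ and $x<z<y$, set
$$\pi(z)=\frac{Z(x,z)B(z,y)}{(\ell-1)B(x,y)},\qquad\pi_0(z)=\frac{L(x,z)B(z,y)}{(\ell-1)B(x,y)}.$$
By (14), $\pi$ is a probability, and $\pi_0\le\pi$. The mass of $\pi_0$ is at least $1/k$, since $Z_bB\le LB$ for each $b$.

From $Z_bW\le B$ and $B(z,y)=(y-z)W(z,y)$ we get $\pi(y-z\le s)\le2ks/\ell$. With $\chi(z)=\ell/(y-z)$, this gives
$$\sum\pi\chi^\theta\le1+\frac{2k\theta}{1-\theta}=1+\frac1{2k}.$$

Differentiate $\sum_{z\ge y-r}L(x,z)W(z,y)$, using $L'=(Z-L)L$. With the induction hypothesis, we obtain
$$I(x)=\sum_z(\pi-\pi_0)(z)I(z)+\pi_0(y-z\le r)\le\Big(\frac r\ell\Big)^\theta\Big[4k\Big(1-\frac1{2k}\Big)+2\Big].$$
This is (15).

Now explore the route. Start at $x_0=x$, and let $x_{j+1}$ be the point $\zeta$ of the part from $x_j$ to $y$. If $R$ misses $[y-Tr,y-r)$, then $y-x_j>Tr$ and $y-x_{j+1}\le r$ for some $j$. At each stage the distance to $y$ is at least halved with probability at least $\frac12$. So each range $(2^iTr,2^{i+1}Tr]$ is visited at most twice on average. By (15), the probability is at most $8k\sum_{i\ge0}(2^iT)^{-\theta}$. The last assertion follows by reversal. ∎

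### 7.3. The probability of missing a site

For $i\in R$, let $i^-$ and $i^+$ be its neighbours in $R$. Let $\mathcal N(i,j)$ be the number of different marks strictly between $i$ and $j$.

**Lemma 7.4.** *For every site $0<y<N$,*
$$\mathbb P(y\notin R)=\mathbb E\sum_{\substack{i,j\in R,\ i^+<j\\ i<y<j}}\frac{(i^+-i)(j-j^-)}{(j-i)(j-i-1)}\,\big(\mathcal N(i,j)-2\big).$$

*Proof.* The left side is $\sum_{i<y<j}W(0,i)\Pi(i,j)W(j,N)/W(0,N)$. Substitute $(j-i)(j-i-1)\Pi(i,j)=(J\Theta J)(i,j)$, which is (7). ∎

## 8. Logarithmic capacity

### 8.1. Sets of positive capacity

Suppose that $K\subset[\eta,1-\eta]$ has positive capacity. By Frostman's theorem [9, Theorem 3.3.4], it carries a probability measure $\mu$ with
$$\sup_y\int\log\frac1{|x-y|}\,\mu(dx)<\infty.$$
Fix two letters $a,b\ne c$ and a small $\varepsilon>0$. Consider the templates $\tau_n$ of size $n$ with zero masses and
$$p_i=a+b+\varepsilon\,\mu\big(\,(\tfrac iN,\tfrac{i+1}N]\,\big)\,c .$$

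In Lemma 7.4, the conditional mean of $\mathcal N(i,j)-2$ given $R$ is at most the sum of $p_z(c)$ over the points $z\in R$ with $i<z<j$. For such a $z$, the product $(i^+-i)(j-j^-)$ counts the pairs of half-integers $v\in(i,i^+)$ and $v'\in(j^-,j)$. These pairs satisfy $v<z<v'$ and $j-i\ge\max(v'-v,|y-z|)$. Each of them determines $(i,j)$, and at most $d$ of them have $v'-v=d$. Hence
$$\mathbb P(y\notin R)\le\sum_zp_z(c)\sum_{d=1}^N\frac{2d}{\max(d,|y-z|)^2}\le\sum_zp_z(c)\Big(4+2\log\frac N{|y-z|\vee1}\Big).$$
By the choice of $\mu$, we can fix $\varepsilon$ so that this is at most $\frac12$ for all $y$ and $N$.

For large $N$, some inner site therefore carries the mark $c$ with probability at least $\frac12\mathbb E\sum_{z\in R,\,0<z<N}p_z(c)\ge\varepsilon/4$. By (13), $\liminf\varphi_{\tau_n}(c)\ge\eta^2\varepsilon/4$.

Along a subsequence, $U_{\tau_n,1}$ converges in law to a paintbox $U$ without paint, with $R_c\subset K\cup\{0,1\}$. The functions $\varphi_{\tau_n}$ then converge to the harmonic function $\varphi=\mathbb E\varphi_U$. It is diffuse by Theorem 2.4, and $\varphi(c)>0$. By Lemma 1.2, the positions of all the letters $c$ lie almost surely in $K$.

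Almost every extreme component of $\varphi$ is diffuse and has this last property. For a set of components of positive measure, $c$ occurs with positive probability. Occurrence of $c$ is a tail event, so it then has probability one. This proves one half of Theorem 2.5.

### 8.2. Sets of zero capacity

Suppose that $c$ is confined to $K$ under a diffuse Gibbs measure, and that $K$ has zero capacity. In particular, $K$ has Lebesgue measure zero.

By Lemma 4.3, the law of the first $n$ steps is a mixture of the measures of Section 7.1, attached to pair templates. Let $U^n$ be the corresponding mixture of Markov paintboxes, and let $U$ be a limit in law along a subsequence. Write $\mathcal R=\bigcup_bR_b$ for the union of the closed sets of $U$. Every point of $\mathcal R$ belongs to at least two of them.

*Step 1: the set $R_c$.* By Lemmas 7.1 and 1.2, the law of $\xi_1$ on $\{\gamma_1=c\}$ is
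$$\mathbb E\int_0^1(1-h_c(x))\,\delta_{h_c(x)}\,dx .$$
This measure is carried by $K$. Its mass $\varphi(c)$ is positive, since $\varphi(c)\ge\varphi(u)$ for every $u$ containing $c$. So $R_c\cap(0,1)$ is almost surely contained in $K$, and it is nonempty with positive probability.

*Step 2: almost surely, every open interval $I\subset(0,1)$ which meets $R_c$ meets three of the sets $R_b$.* Let $O\supset K$ be a finite union of open intervals. By Lemma 7.2 and a passage to the limit, the probability that $\mathcal R$ has a gap longer than $\delta$ with right end in $O$ is at most $\delta^{-1}\int_O\frac{dz}{1-z}$. So almost surely no gap of $\mathcal R$ has its right end in $K$.

If $\mathcal R\cap I$ were nonempty and contained in $K$, there would be such a gap, because $K$ has empty interior. Hence $I$ contains a point of $\mathcal R\setminus K$. This point carries two letters other than $c$.

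*Step 3: three colours are seen at few scales.* Choose $T\ge5$ such that $C((T-1)/3)^{-\theta}\le\frac14$ in Lemma 7.3. Choose $m_0$ such that $4T^{-m_0}<\operatorname{dist}(K,\{0,1\})$. For $y\in K$, $m\ge m_0$ and $r=T^{-m}$, let $G_m$ be the event that $(y-r,y+r)$ meets three of the sets $R_b$. We claim that
$$\sum_{m\ge m_0}\mathbb P(G_m)\le8T^2.\tag{16}$$
These events are open. It thus suffices to prove (16) for finitely many $m$, and for the rescaled route of any pair template of large size.

Explore $(y-r,y+r)$ from the left, and stop at the first site $z$ where three marks have been seen. The rest of the route has law $\mathbb P_{z,N}$. By Lemma 7.3, it meets $[y+2r,y+Tr]$ with probability at least $\frac34$. The same argument applies from the right. So, given $G_m$, the route meets both $[y-Tr,y-2r]$ and $[y+2r,y+Tr]$ with probability at least $\frac12$.

Apply Lemma 7.4 at the site nearest to $y$. All its terms are nonnegative, since every inner site has two marks. On the event just described, the terms with $i\in[y-Tr,y-r)$ and $j\in(y+r,y+Tr]$ sum to at least $r^2/(2Tr)^2$. These families of terms are disjoint for different $m$. Since the total expectation is at most one, (16) follows.

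*Step 4: conclusion.* Let $\mu$ be the law of $\min(R_c\cap(0,1))$, on the event that this set is nonempty. By Step 1, it is a nonzero measure on $K$. By Steps 2 and 3,
$$\sup_{y\in K}\sum_{m\ge m_0}\mu\big((y-T^{-m},y+T^{-m})\big)\le8T^2 .$$
So $\mu$ has finite logarithmic energy, which is a contradiction. This completes the proof of Theorem 2.5. ∎

### 8.3. Proof of Corollary 2.6

Let $K$ have positive capacity and Lebesgue measure zero, and consider the function $\varphi=\mathbb E\varphi_U$ of Section 8.1. It is supported on words in $a,b,c$.

We first show that $c$ has frequency zero. Cover $K$ by $j$ open intervals of total length $\delta$. If $u$ has length $n$ and contains $q$ letters $c$, then at least $q-2j$ of the points in the integral defining $\varphi_U(u)$ lie in these intervals. Hence
$$\varphi(u)\le\frac{2^{n+1}\delta^{q-2j}}{(n+1)!}.$$
So $\gamma_n$ contains more than $\kappa n$ letters $c$ with probability at most $2\cdot6^n\delta^{\kappa n-2j}$. For small $\delta$, this is summable.

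Next, a proper timing restricts to proper timings of factors. For $w=v_0cv_1\cdots cv_q$, with $v_i$ words in $a,b$, we therefore have
$$\mathbb P(\gamma_n=w)\le\frac{\dim w}{n!}\le\prod_i\frac{\dim v_i}{|v_i|!}.$$
Let $D$ be the descent word, written in $a,b$, of $n+1$ independent uniform variables. It has the two-letter Plancherel law. By Viennot's bijection [13], the last product equals $\prod_i(|v_i|+1)$ times the probability that $D$ agrees with $w$ outside the letters $c$.

For $q\le\kappa n$, both $\prod_i(|v_i|+1)$ and the number of placements of the letters $c$ grow at an exponential rate which tends to zero with $\kappa$. By the bounded differences inequality, a fixed deviation of an empirical frequency of $D$ has exponentially small probability. Taking $\kappa$ small, we conclude that the frequencies of $\gamma_n$ are almost surely those of the two-letter Plancherel measure.

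This property passes to almost every extreme component, and hence to one under which $c$ is confined to $K$. Disjoint sets $K$ give different measures. Finally, there are continuum many disjoint null compact sets of positive capacity: take a triadic Cantor set inside $(0,1)$ and prescribe every second digit. ∎
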